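\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\fillast\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\bfseries Computing energy barriers of directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strongly polynomial algorithm for the energy barrier between two directed paths in a two-dimensional potential. This answers a question asked by Middleton in 1999. The algorithm completes a rewriting system on paths, and the main point is that the completed system has only polynomially many rules. As a consequence, the maximum cumulative cost of a schedule can be minimized in polynomial time under precedence constraints of interval dimension two.
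\end{abstract}

\section*{Introduction}

A directed path in a random potential is the standard model of a flux line, or of a domain wall, pinned by impurities. Its ground state is found by a shortest path computation. Its dynamics at low temperature is governed by \emph{energy barriers}: to deform one path into another by local moves, how high must the energy go?

Mikheev, Drossel and Kardar \cite{MDK,DK} gave algorithms for upper and lower bounds on these barriers. Middleton \cite{Mid} then proved that the exact problem is NP-complete for a self-avoiding loop in the plane. He left open whether it is also NP-complete for a directed path in $1+1$ dimensions \cite[\S V]{Mid}.

The same question arises in scheduling. One is given a partially ordered set of jobs with costs of either sign, and looks for a linear extension whose largest partial sum is least. This is problem SS7 of Garey and Johnson \cite{GJ}, and it is NP-hard in general. It was solved for series-parallel orders by Abdel-Wahab and Kameda \cite{AK} and by Monma and Sidney \cite{MS}. More recently, Rafiey, Kinne, Ma\v{n}uch and Rafiey \cite{RKMR} treated several bipartite classes, and Gottschau, Happach, Kaiser and Waldmann \cite{GHKW} treated convex bipartite orders. Directed paths correspond to orders of dimension two.

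On the structural side, Brightwell and Winkler \cite{BW} showed, for submodular functions on modular lattices, that an optimal route from the bottom to the top never needs to backtrack. Chambers, de Mesmay and Ophelders \cite{CMO} used a similar monotonicity to place \emph{homotopy height}, the analogous problem for undirected curves, in NP. They also gave a logarithmic approximation for it. These results provide short certificates, but no efficient way to find an optimal one.

In this paper we solve the directed problem exactly, with no restriction on the size of the weights. We do not treat undirected curves, and we have not tried to optimize the exponent of the running time, which is large.

\subsection{Paths and flips}
We consider paths with steps $(1,1)$ and $(1,-1)$ and with fixed endpoints. A \emph{flip} moves a path across one square cell of the lattice. Each cell has a weight, and the \emph{energy} of a path is the total weight of the cells below it. The \emph{barrier} between two paths is the least $k$ such that they are joined by a sequence of flips along which the energy stays at most $k$. Energies on sites or bonds, and free endpoints, reduce to this setting: see Remark \ref{rmk_models}.

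\subsection{Results}
Our main result is the following (see Theorem \ref{thm_main}).

\begin{thm*}
For arbitrary rational weights, the barrier between two directed paths, and a sequence of flips attaining it, can be computed in strongly polynomial time.
\end{thm*}

So Middleton's problem is not NP-complete, unless $\mathrm{P}=\mathrm{NP}$. For schedules we obtain the following (see \S\ref{subs_sched} and \S\ref{subs_three}).

\begin{cor*}
The maximum cumulative cost can be minimized in strongly polynomial time on orders of interval dimension at most two. The problem is NP-hard on orders of dimension at most three.
\end{cor*}

The first class contains the series-parallel and the convex bipartite orders, as well as all two-dimensional orders and all interval orders.

\begin{exa}\label{exa_intro}
Take four cells forming a diamond, with weights $9$ (bottom), $-1$ (left), $3$ (right) and $-27$ (top). One can go from the lowest path to the highest through the energies $0,9,8,11,-16$, or through $0,9,12,11,-16$. The barrier is $11$.
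\end{exa}

Here is the plan of the proof. The \emph{depth} of a path is the amount by which its energy must rise before it can fall below its initial value. A path is \emph{critical} if all its proper subpaths have larger depth. Barriers can be read off from the list of critical paths, and in \S\ref{sec_completion} we compute this list by a completion procedure in the style of Knuth and Bendix \cite{KB}.

It remains to bound the length of the list. For given endpoints there are at most two critical paths of each depth, but the depth could a priori take exponentially many values. In \S\ref{sec_count} we show that two critical paths whose depths differ by $\delta$ force a more rigid configuration, whose depth is the same up to $O(\delta)$. For each $\delta$, a non-touching argument covers the depths of these configurations by polynomially many intervals of length $O(\delta)$. We then sum over dyadic values of $\delta$.

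\section{Directed paths}

We fix the notation and collect some consequences of the modularity of the energy.

\subsection{Notation for paths}
Fix $n\ge 1$. A \emph{site} is a point $(i,y)\in\ZZ^2$ with $i+y$ even and $|y|\le\min(i,2n-i)$. There are $N=(n+1)^2$ sites. A \emph{cell} is a point $(i,y)$ such that $(i,y-1)$ and $(i,y+1)$ are sites. Each of the $n^2$ cells has a weight $c(i,y)$.

A \emph{path} is a function $X$ on an integer interval $[u,v]$, its \emph{domain}, whose graph consists of sites and which satisfies $|X(i+1)-X(i)|=1$. Its \emph{length} is $v-u$ and its \emph{energy} is
\[
E(X)=\sum_{u<i<v}\ \sum_{y<X(i)}c(i,y).
\]
A \emph{subpath} is a restriction $X|_J$ to a subinterval $J$. It is \emph{proper} if $J\ne[u,v]$. Two paths are \emph{coterminal} if they have the same first site and the same last site. Replacing a subpath $Y$ of $X$ by a coterminal path $Y'$ changes the energy by $E(Y')-E(Y)$.

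Coterminal paths are ordered pointwise, and we put $[X,Y]=\{Z\mid X\le Z\le Y\}$. We write $X\ll Y$ if $X\neq Y$ and $X(i)<Y(i)$ at all interior positions. We say that $Z$ \emph{lies between} $X$ and $Y$ if its domain is contained in theirs and $X\le Z\le Y$ there. By parity, two paths cannot cross without meeting at a site. The pointwise maximum $X\vee Y$ and minimum $X\wedge Y$ of coterminal paths are paths, and
\begin{equation}\label{eq_mod}
E(X\vee Y)+E(X\wedge Y)=E(X)+E(Y).
\end{equation}

The weights are \emph{generic} if they are integers and satisfy no nontrivial linear relation with coefficients in $\{0,\pm1,\pm2\}$. We assume this throughout, except in \S\S\ref{subs_main}--\ref{subs_three}, and we remove the assumption in \S\ref{subs_proof}. Distinct coterminal paths then have distinct energies. The \emph{minimizer} of $[X,Y]$ is its path of least energy.

We will use two symmetries. One exchanges left and right. The other exchanges up and down and changes the sign of the weights.

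\subsection{Motions}
A \emph{flip} changes a path at exactly one interior position. A \emph{motion} is a sequence $X_0,\dots,X_r$ of coterminal paths in which consecutive terms are equal or differ by a flip. Its \emph{height} is $\max_jE(X_j)$, and its \emph{excess} is its height minus $E(X_0)$. It is \emph{rising} if $X_0\le\dots\le X_r$, and \emph{falling} in the opposite case. The \emph{barrier} between two coterminal paths is the least height of a motion joining them.

If $R$ is coterminal with the $X_j$, then $(X_j\vee R)$ and $(X_j\wedge R)$ are motions. A motion of a subpath extends to a motion of the whole path with the same excess.

\begin{rmk}\label{rmk_models}
Suppose that energies are given on sites or bonds. Give each cell the energy change caused by an upward flip across it. This recovers the given energy up to a constant depending on the endpoints. If an endpoint is free, as in \cite{MDK}, prolong the paths through a region of zero energy to a distant fixed endpoint. The added part can be rearranged at no cost, so the barriers are unchanged.
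\end{rmk}

The next two lemmas are standard uncrossing arguments; compare \cite{BW} and the retractions of \cite{CMO}.

\begin{lem}\label{lem_cut}
Let $(X_j)$ be a rising motion from $X$ to $Y$, and let $M\in[X,Y]$ be the minimizer of $[M,Y]$. Then $(X_j\wedge M)$ is a rising motion from $X$ to $M$, and $E(X_j\wedge M)\le E(X_j)$ for all $j$.
\end{lem}
\begin{proof}
We have $X_j\vee M\in[M,Y]$, so $E(X_j\vee M)\ge E(M)$. Now use \eqref{eq_mod}.
\end{proof}

We call this operation \emph{cutting} the motion at $M$.

\begin{lem}\label{lem_mono}
Let $(Y_j)$ be a motion from $X$ to $Y$ with $Y_j\ge X$ for all $j$. One can find in polynomial time a rising motion, of no greater height, from $X$ to a path $Z\ge Y$ with $E(Z)\le E(Y)$.
\end{lem}
\begin{proof}
Suppose that this has been done for $Y_0,\dots,Y_j$, with last term $Z$. Put $Z'=Z\vee Y_{j+1}$. Either $Z'=Z$, or $Z'$ is obtained from $Z$ by the same upward flip that takes $Y_j$ to $Y_{j+1}$. In the second case $E(Z')\le E(Y_{j+1})$. Append $Z'$ to the motion, and cut at the minimizer of $[Y_{j+1},Z']$.
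\end{proof}

\subsection{Escapes}
The following notion of depth is the usual one for energy landscapes; see for instance \cite{Haj}.

\begin{dfn}
An \emph{escape} from $X$ is a motion from $X$ to a path of lower energy. The \emph{depth} $d(X)\in[0,\infty]$ is the least excess of an escape from $X$. We define $d^+(X)$ and $d^-(X)$ in the same way, using only rising and only falling escapes respectively.

A rising escape $X_0,\dots,X_r$ is \emph{tight} if $X_0$ is the minimizer of $[X_0,X_{r-1}]$ and $X_r$ is the minimizer of $[X_0,X_r]$. Tight falling escapes are defined symmetrically.
\end{dfn}

Each of $d$, $d^+$, $d^-$ can only increase when we pass to a subpath.

\begin{lem}\label{lem_escape}
The following hold, and the constructions in (i) and (ii) take polynomial time.
\begin{enumerate}
\item Every escape can be replaced by a rising or a falling one of no greater excess. Hence $d=\min(d^+,d^-)$.
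\item Every rising escape can be made tight by truncating and cutting it.
\item Suppose that $d^+(P)=\tau<\infty$, and that $d^+>\tau$ on all proper subpaths of $P$. If a tight rising escape from $P$ of excess $\tau$ ends at $Q$, then $P\ll Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $(X_j)$ be an escape from $X$ of excess $\tau$. By \eqref{eq_mod},
\[
\big(E(X_j\vee X)-E(X)\big)+\big(E(X_j\wedge X)-E(X)\big)=E(X_j)-E(X).
\]
Stop at the first index where one of the two brackets is negative, say the first bracket. Before that, both lie in $[0,\tau]$. So $(X_j\vee X)$, up to that index, is an escape of excess at most $\tau$. Apply Lemma \ref{lem_mono}.

(ii) Stop at the first $j$ such that $X_0$ is not the minimizer of $[X_0,X_j]$, and cut at the minimizer.

(iii) Suppose that $P$ and $Q$ share an interior site. The escape $X_0,\dots,X_r$ then splits into a left and a right motion, whose energy increments add up to $E(X_j)-E(P)$. For $j<r$ both increments are nonnegative by tightness, hence at most $\tau$. For $j=r$ one of them is negative. So a proper subpath has $d^+\le\tau$, a contradiction.
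\end{proof}

\subsection{Chords}
An escape carries along the paths that it sweeps over.

\begin{lem}\label{lem_chord}
Let $P=X_0,\dots,X_r=Q$ be a tight rising escape of excess at most $\tau$, and write $e(R)=E(R)-E(P)$. Let $Y$ lie between $P$ and $Q$, with domain $J$.
\begin{enumerate}
\item Suppose that the endpoints of $Y$ are on $Q$ and $Y\ne Q|_J$. Let $\hat Y$ be obtained from $Q$ by substituting $Y$. Then $Y_j=(X_j\vee\hat Y)|_J$ is a rising escape from $Y$, and
\begin{equation}\label{eq_chord}
E(Y_j)-E(Y)=e(X_j)-e(X_j\wedge\hat Y).
\end{equation}
In particular $d^+(Y)\le\tau$.
\item Suppose that the endpoints of $Y$ are on $P$, that $Y\ne P|_J$, and that $Y$ does not meet $Q$. Then $d^-(Y)\le\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The path $X_j\vee\hat Y$ agrees with $Q$ outside $J$, so \eqref{eq_chord} follows from \eqref{eq_mod}. By tightness, $e(X_j\wedge\hat Y)\ge0$ for $j<r$, and $E(Q)<E(\hat Y)$.

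(ii) Let $\check Y$ be obtained from $P$ by substituting $Y$. Since $X_{r-1}$ differs from $Q$ by one flip, we have $\check Y\le X_{r-1}$. Hence $E(P)<E(\check Y)$. For $j=r-1,\dots,0$, the paths $X_j\wedge\check Y$ form a falling motion from $\check Y$ to $P$ which is constant outside $J$. Finally,
\[
E(X_j\wedge\check Y)-E(\check Y)=e(X_j)-e(X_j\vee\check Y)\le\tau.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_block}
Consider a tight rising escape from $P$ to $Q$ of excess at most $\tau$. Let $X$ be a path with $d^+(X)>\tau$, whose domain contains that of $P$. If $X\ge P$ on the domain of $P$, then $X\ge Q$ there.
\end{lem}
\begin{proof}
Otherwise take a maximal interval on which $X<Q$ and add its two neighbouring positions. Lemma \ref{lem_chord}(i) applies to the restriction of $X$ to this interval, and gives $d^+(X)\le\tau$.
\end{proof}

\section{Critical paths and barriers}

We now state our two theorems and derive the consequences for scheduling.

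\subsection{Critical paths}
\begin{dfn}
A path $P$ is \emph{critical} if $d(P)$ is finite and all proper subpaths of $P$ have larger depth. It is \emph{rising} if $d(P)=d^+(P)$, and \emph{falling} otherwise.
\end{dfn}

Every path of finite depth contains a critical subpath of the same depth, namely a shortest subpath of that depth. An escape of excess $0$ begins, after repetitions, with a flip that lowers the energy. So the critical paths of depth $0$ have length two, and there is one for each cell.

\begin{thm}\label{thm_count}
Let the weights be generic, and let $C$ be the sum of their absolute values. The number of critical paths is $O(N^7\log(2C))$.
\end{thm}

\subsection{Barriers}\label{subs_main}
The input of our algorithm consists of the $n^2$ weights and of two coterminal paths.

\begin{thm}\label{thm_main}
For arbitrary rational weights, a motion of least height between two given coterminal paths can be computed in strongly polynomial time. If they are the lowest and the highest path with their endpoints, the motion can be taken to be rising.
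\end{thm}

\subsection{Schedules}\label{subs_sched}
Consider $n$ jobs with rational costs $c_j$ and a partial order $\prec$. A \emph{schedule} is a linear extension of $\prec$. Its \emph{maximum cumulative cost} is the largest total cost of an initial segment, the empty one included.

The order has \emph{interval dimension at most two} if there are points $l_j\le u_j$ in $\mathbb R^2$ such that $i\prec j$ exactly when $u_i<l_j$ in both coordinates. Such points can be found in polynomial time when they exist \cite{MaSp}. The order has \emph{dimension at most two} if one can take $l_j=u_j$.

\begin{cor}\label{cor_sched}
On orders of interval dimension at most two, a schedule of least maximum cumulative cost can be found in strongly polynomial time.
\end{cor}
\begin{proof}
Suppose first that the order has dimension at most two. We can represent the jobs by points $(p,q)\in\{1,\dots,n\}^2$, one in each row and column. The map
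\[
(p,q)\mapsto(n+p-q,\ p+q-n-1)
\]
identifies this grid with the set of cells. Give the cell of each job its cost, and give the other cells weight $0$. Paths with domain $[0,2n]$ correspond to down-sets of the grid, and rising motions from the lowest to the highest path correspond to its linear extensions. Their restrictions to the jobs are exactly the schedules. So Theorem \ref{thm_main} applies.

In general, enlarge the boxes $[l_j,u_j]$ slightly, so that all coordinates are distinct. Put $z_j=l_j$ if $c_j<0$, and $z_j=u_j$ otherwise. The points $z_j$ define an order $\prec'$ of dimension at most two which extends $\prec$. It is enough to show that the optimum for $\prec'$ is no worse.

Let $I_0\subset\dots\subset I_n$ be the initial segments of a schedule for $\prec$. Put
\[
J_t=\{j\mid z_j\le l_i\text{ for some }i\in I_t\},
\]
and let $J_{n+1}$ be the set of all jobs. This is a chain of down-sets of $\prec'$. Every job of negative cost in $I_t$ belongs to $J_t$. For $t<n$, every job of nonnegative cost in $J_{t+1}$ precedes a job of $I_{t+1}$, so it belongs to $I_t$; for $t=n$ it belongs to $I_t$ trivially. Hence every set between $J_t$ and $J_{t+1}$ costs at most as much as $I_t$. Any maximal chain of down-sets refining $(J_t)$ gives the required schedule.
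\end{proof}

\begin{exa}
In the two-machine permutation flow shop, job $j$ has processing times $a_j,b_j\ge0$. When the jobs are numbered in the order of the schedule, the makespan is
\[
\sum_j b_j+\max_k\Big(\sum_{j\le k}a_j-\sum_{j<k}b_j\Big).
\]
Replace each job by a chain of two jobs with costs $a_j$ and $-b_j$. This preserves dimension two, and it never hurts to postpone the first of them until just before the second. So Corollary \ref{cor_sched} minimizes the makespan under two-dimensional precedence constraints. The series-parallel case is treated in \cite{Sid,MS}.
\end{exa}

\begin{exa}
Take a plane acyclic digraph with weighted edges and with one source and one sink, both on the outer face. Its reachability order has dimension at most two \cite{Kam}. Give each vertex its outgoing weight minus its incoming weight. Corollary \ref{cor_sched} then computes the weighted directed cutwidth, that is, the least peak memory when the edges carry data. For series-parallel graphs see \cite{KLMU}. For arbitrary planar acyclic digraphs the problem is NP-hard \cite{BCKR}.
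\end{exa}

\subsection{Dimension three}\label{subs_three}
A short reduction shows that the bound on the dimension cannot be raised.

\begin{pro}
Minimizing the maximum cumulative cost is NP-hard on orders of dimension at most three.
\end{pro}
\begin{proof}
Let the positive integers $a_1,\dots,a_m,T$ be an instance of subset sum. Put $M=2T+1$ and $K=M+\sum a_j$. Take chains $p_j\prec q_j\prec r_j$ with costs $M+a_j,\,-M,\,-2a_j$, and a chain $x\prec y\prec z$ with costs $K-T,\,2T,\,-K$. Add the relations $x\prec r_j$. This order is the intersection of three linear extensions:
\[
xyz\,(p_1q_1r_1)\cdots(p_mq_mr_m),\qquad x\,(p_mq_mr_m)\cdots(p_1q_1r_1)\,yz,
\]
and one in which all $p_j,q_j$ come before $x$.

If $\sum_{j\in J}a_j=T$, schedule $p_jq_j$ for $j\in J$, then $x$, then $r_j$ for $j\in J$, then $yz$, and then the other chains one by one. The cumulative cost never exceeds $K$.

Conversely, take a schedule that never exceeds $K$. Let $J$ index the chains started before $x$, and put $s=\sum_{j\in J}a_j$. Since $M>T$, all $q_j$ with $j\in J$ come before $x$, and $s\le T$. A first new $p_j$ between $x$ and $y$ would bring the total to at least $K-T-s+M>K$, so there is none. Just after $y$ the total is therefore at least $K+T-s$. Hence $s=T$.
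\end{proof}

Section \ref{sec_completion} reduces Theorem \ref{thm_main}, for generic weights, to Theorem \ref{thm_count}. Section \ref{sec_count} proves the latter.

\section{Completion}\label{sec_completion}

We compute the critical paths in order of increasing depth. The method is the completion of overlaps of Knuth and Bendix \cite{KB}, and the proof of correctness follows the pattern of Newman's lemma \cite{New}. Greedy use of minimal improving moves is also familiar in scheduling; see \cite{AK,RKMR,GHKW}.

\subsection{Rules and descents}
A \emph{rule} is a critical path $P$ together with a tight rising or falling escape from $P$ of excess $d(P)$. We call $d(P)$ the depth of the rule. To \emph{apply} the rule to a path containing $P$ is to perform this escape on the subpath $P$. This lowers the energy.

Let $\RR$ be a list of rules with distinct critical paths, containing those of depth $0$. It is \emph{complete} if all critical paths are listed. The \emph{descent} of a path is obtained by repeatedly applying an applicable rule of $\RR$ of least depth. It stops when no rule applies, or after $N|\RR|$ steps. The next lemma shows that this cutoff is harmless.

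\begin{lem}\label{lem_short}
Suppose that, for $0\le i<m$, the path $X^{i+1}$ is obtained from $X^i$ by a rule of $\RR$ of depth $d(X^i)$. Then $m\le N|\RR|$.
\end{lem}
\begin{proof}
First, a rising step from $X$ to $X'$ does not decrease $d^-$. Indeed, by the symmetric form of Lemma \ref{lem_block}, a tight falling escape from $X'$ of excess less than $d^-(X)$ would end in $[X,X']$. But $X'$ is the minimizer of this interval.

The running maximum $\max_{j\le i}d(X^j)$, for $i<m$, takes at most $|\RR|$ values. Consider the consecutive steps during which it equals $\lambda$. The first of them starts from a path $X$ of depth $\lambda$. It is enough to show that no cell is crossed twice during these steps.

If $\lambda=0$, each step is a flip lowering the energy, and the claim is clear. Let $\lambda>0$, and assume by symmetry that $d^+(X)=\lambda$. Then $\lambda$ is the total weight of a nonempty set of cells. A finite value of $d^-$ is minus the total weight of a set of cells, so genericity gives $d^-(X)\neq\lambda$. Hence $d^-(X)>\lambda$. By the first paragraph and induction, all the steps considered are rising.
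\end{proof}

\subsection{Overlaps}
An \emph{overlap} is a path $W$ which is the union of two listed critical paths having at least two sites in common. There are at most $|\RR|^2$ such pairs. Apply either of the two rules to $W$, and continue with the descent of the result. This gives two motions starting at $W$. Reverse one of them and join them into a single motion $\mu$.

From each term $Z$ of $\mu$, follow $\mu$ in either direction up to the first term of lower energy, if there is one. The escapes obtained in this way are the \emph{candidates}. A candidate from $Z$ is \emph{new} if its excess is less than the depth of every listed critical subpath of $Z$. All candidates can be computed in time polynomial in $N$, $|\RR|$ and $\log(2C)$.

\begin{exa}
In Example \ref{exa_intro}, write paths as sequences of heights. The flips across the bottom and left cells overlap. They give a falling rule of depth $1$ from $(0,1,0,-1)$, with domain $[0,3]$. The right and top cells give a rising rule of depth $3$ from $(1,0,-1,0)$, with domain $[1,4]$. These two rules overlap in $(0,1,0,-1,0)$. This gives a rule of depth $11$ from the lowest path to the highest.
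\end{exa}

\begin{pro}\label{pro_next}
Suppose that $\RR$ is not complete. Let $\tau$ be the least depth of an unlisted critical path, and let $P$ be a shortest unlisted critical path of depth $\tau$. Then there is a new candidate from $P$ of excess $\tau$.
\end{pro}
\begin{proof}
Put $k=E(P)+\tau$. Let $K$ be the set of paths joined to $P$ by a motion of height at most $k$, and let $K^+$ consist of those with energy larger than $E(P)$. Call the application of a listed rule to $X\in K$ a \emph{legal step} if its depth is at most $k-E(X)$. Legal steps stay in $K$, and every flip lowering the energy is legal. There is no legal step from $P$, because its proper subpaths have depth larger than $\tau$.

If $X\in K^+$, then $d(X)\le k-E(X)<\tau$. So $X$ contains a listed critical path of depth $d(X)$. By Lemma \ref{lem_short}, the descent of $X$ leaves $K^+$, and its steps are legal until it does.

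Call $X\in K$ \emph{red} if a possibly empty sequence of legal steps takes it to $P$. Call it \emph{blue} if such a sequence takes it to a path of energy less than $E(P)$. Every path of $K$ has a colour, and those outside $K^+$ have only one. If no path had both colours, flips within $K$ would preserve the colour. This is impossible, since $K$ contains $P$ and a path of lower energy.

So let $W\in K^+$ be the path of least energy having both colours. Legal steps from paths of lower energy preserve the colour. There are legal steps from $W$ to a red path $W_1$ and to a blue path $W_2$. If the two critical paths involved had at most one site in common, the two steps would commute. Then $W_1$ and $W_2$ would lead to a common path by legal steps, which is impossible. Hence the union of the two critical paths is an overlap $W|_J$.

Suppose that $W|_J$ is a proper subpath of $W$. Starting from $W_1$ and from $W_2$, make legal steps inside $J$ as long as possible. We obtain a red path and a blue path. They are joined by a motion of height at most $k$ which changes only interior positions of $J$. Let $X$ be the one of higher energy. Red paths have energy at least $E(P)$, so
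\[
d(X|_J)\le k-E(X)\le\tau .
\]
Thus $X|_J$ contains a critical path of depth at most $k-E(X)$. This path is shorter than $P$, so it is listed. It gives a further legal step inside $J$, a contradiction.

Therefore $W$ itself is an overlap. By legal steps, the descent of $W_1$ reaches $P$, and the descent of $W_2$ reaches a path of lower energy. So $\mu$ contains a candidate from $P$ of excess at most $\tau$, hence exactly $\tau$. It is new because $P$ is critical and unlisted.
\end{proof}

\subsection{The algorithm}
\begin{thm}\label{thm_algo}
For generic weights, a motion of least height between two coterminal paths can be computed in time polynomial in $N$, $\log(2C)$ and the number of critical paths.
\end{thm}
\begin{proof}
Start with the rules of depth $0$. As long as there is a new candidate, choose one of least excess and, among these, one whose initial path $Z$ is shortest. Make it monotone and tight by Lemma \ref{lem_escape}, and add it to $\RR$.

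The initial path of any new candidate contains a critical path whose depth is at most the excess of the candidate. By the definition of a new candidate, this critical path is unlisted. In particular a complete list has no new candidate. If the list is not complete, take $\tau$ and $P$ as in Proposition \ref{pro_next}. The chosen candidate has excess $\tau$, and $Z$ is no longer than $P$. Moreover $Z$ contains an unlisted critical path of depth $\tau$, which must be $Z$ itself by the choice of $P$. So each round adds a rule, and the procedure ends with a complete list.

Now let $k$ be the barrier between $X$ and $Y$. Let $Z$ have least energy among the paths joined to $X$ at height at most $k$. Every other such path $R$ has $d(R)\le k-E(R)$. By completeness and Lemma \ref{lem_short}, the descents of $X$ and of $Y$ both reach $Z$ without exceeding $k$. So it is enough to try each path common to the two descents, go from $X$ to it and then back to $Y$, and keep the motion of least height.
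\end{proof}

\section{Counting critical paths}\label{sec_count}

We bound three families in turn: paths that are shielded on both sides, lenses, and critical paths. Each bound is deduced from the previous one.

\subsection{Touching}
We say that $Y$ \emph{touches $Z$ from above} if they agree on an interval $[i,j]$, with $i\le j$, and $Y>Z$ at both $i-1$ and $j+1$. We then also say that $Z$ touches $Y$ from below. The following count is an instance of the second difference argument for the factor complexity of words; see \cite{Cas}.

\begin{lem}\label{lem_touch}
A family of coterminal paths, none of which touches another, has at most $N$ members.
\end{lem}
\begin{proof}
Let $[u,v]$ be the domain, and let $p(i,j)$ be the number of distinct restrictions of the paths to $[i,j]$. For $u<i\le j<v$, consider one such restriction. Within the family it has $\alpha\in\{1,2\}$ extensions by one step to the left, and $\beta\in\{1,2\}$ to the right. It has at most $\alpha+\beta-1$ extensions on both sides. This is clear unless $\alpha=\beta=2$. In that case the highest and the lowest extension cannot both occur, since they touch. Summing over the restrictions gives
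\[
p(i-1,j+1)-p(i-1,j)\le p(i,j+1)-p(i,j).
\]
Hence $p(u,j+1)-p(u,j)\le p(j,j+1)-p(j,j)\le p(j,j)$ for $u\le j<v$. It follows that $p(u,v)\le 1+\sum_{j<v}p(j,j)\le N$.
\end{proof}

We will often follow a path after it forks off another one. Let $P\ll Q$ have domain $[u,v]$, and let $Y$ have both endpoints on $P$. Suppose that $Y(j)=P(j)$ and $Y(j+1)>P(j+1)$, for some $j>u$. Let $w>j$ be the first position where $Y$ meets $P$ or $Q$. Then $Y|_{[j,w]}$ lies between $P$ and $Q$. Also $w<v$, because $Q(v-1)=P(v-1)+2$. We say that $Y$ \emph{returns} at $w$ if it meets $P$ there, and that it \emph{exits} at $w$ if it meets $Q$. We use the same words when following $Y$ to the left.

\subsection{Lenses}
\begin{dfn}
Let $\tau\ge0$ and $\delta>0$. A \emph{$(\tau,\delta)$-lens} is a pair of distinct coterminal paths $A\le B$ with the following properties.
\begin{itemize}
\item[(a)] Each proper subpath of $A$ or of $B$ has the least energy among the paths coterminal with it that lie between $A$ and $B$.
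\item[(b)] There is a rising motion from $A$ to $B$ of height at most $\tau+\min_{[A,B]}E$.
\item[(c)] Both $A$ and $B$ have depth at least $\tau-\delta$.
\end{itemize}
\end{dfn}

Condition (a) implies $A\ll B$: if they shared an interior site, they would agree on both sides of it. Condition (b) implies that one of $A$, $B$ has depth at most $\tau$.

\begin{lem}\label{lem_lenschord}
Let $(A,B)$ be a $(\tau,\delta)$-lens. Let $Y$ lie between $A$ and $B$, with a strictly smaller domain $J$. If the endpoints of $Y$ are on $B$ and $Y\ne B|_J$, then $d^+(Y)\le\tau$. If they are on $A$ and $Y\ne A|_J$, then $d^-(Y)\le\tau$.
\end{lem}
\begin{proof}
By symmetry it is enough to treat the first case. Let $(X_j)$ be as in (b), and let $\hat Y$ be obtained from $B$ by substituting $Y$. Then $(X_j\vee\hat Y)|_J$ is a rising motion from $Y$ to $B|_J$. Its energy increments are $E(X_j)-E(X_j\wedge\hat Y)\le\tau$, and it is an escape by (a).
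\end{proof}

\subsection{Shielded paths}
\begin{dfn}
A path $Z$ is \emph{$\tau$-shielded from above} if every coterminal path touching it from above has depth at most $\tau$. Shielding from below is defined symmetrically. A number $\tau$ is \emph{$\delta$-pinned} if some path $Z$ with $\tau-\delta\le d(Z)\le\tau$ is $\tau$-shielded from both sides.
\end{dfn}

\begin{lem}\label{lem_shield}
Let $P\ll Q$ be the ends of a tight rising escape of excess at most $\tau$, or the two sides of a $(\tau,\delta)$-lens. Then every subpath $Z$ of $P$ is $\tau$-shielded from above.
\end{lem}
\begin{proof}
Let $Y$ be coterminal with $Z$ and touch it from above along $[i,j]$. Follow $Y$ to the left from $i$ and to the right from $j$. If it returns on one side, we get a subpath with endpoints on $P$ which leaves $P$ and does not meet $Q$. If it exits on both sides, we get a subpath with endpoints on $Q$ which leaves $Q$. In both cases the subpath lies between $P$ and $Q$ and has a strictly smaller domain. So $d(Y)\le\tau$ by Lemma \ref{lem_chord} or Lemma \ref{lem_lenschord}.
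\end{proof}

Call a set of numbers \emph{$\delta$-separated} if any two of them differ by more than $\delta$.

\begin{pro}\label{pro_pinned}
A $\delta$-separated set of $\delta$-pinned numbers has at most $N^3$ elements.
\end{pro}
\begin{proof}
Choose a witnessing path for each number. Suppose that the witnesses $Z$ and $\tilde Z$ of $\tau<\tilde\tau$ are coterminal. Then $d(\tilde Z)\ge\tilde\tau-\delta>\tau$. So $\tilde Z\ne Z$, and $\tilde Z$ touches $Z$ from neither side. Apply Lemma \ref{lem_touch} to each of the at most $N^2$ pairs of endpoints.
\end{proof}

\subsection{Counting lenses}
\begin{lem}\label{lem_between}
Let $(A,B)$ be a $(\tau,\delta)$-lens and $(\tilde A,\tilde B)$ a $(\tilde\tau,\delta)$-lens with the same endpoints. If $\tilde\tau>\tau+\delta$, then $[\tau,\tilde\tau]$ contains a $\delta$-pinned number.
\end{lem}
\begin{proof}
Let $[u,v]$ be the domain. Let $\sigma$ be the least value taken by $d^-$ on proper subpaths of $A$ or by $d^+$ on proper subpaths of $B$. We first show that $\sigma\le\tilde\tau$.

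Both $\tilde A$ and $\tilde B$ have depth larger than $\tau$, so the two lenses differ. By symmetry assume $A\neq\tilde A$. Both paths begin with a downward step. Consider the first place where they separate.

Suppose that $\tilde A$ goes above $A$, and follow it between $A$ and $B$. If it returns, Lemma \ref{lem_lenschord} applies to the part just followed. If it exits at $w$, the lemma applies to $\tilde A|_{[u,w]}$. In both cases $d(\tilde A)\le\tau$, a contradiction.

So $A$ goes above $\tilde A$. Follow it between $\tilde A$ and $\tilde B$. If it returns, Lemma \ref{lem_lenschord} gives $\sigma\le\tilde\tau$. Suppose that it exits at $w$. By (a) for the second lens, $\tilde B|_{[u,w]}$ has lower energy than $A|_{[u,w]}$. By (a) for the first lens, it therefore does not lie between $A$ and $B$. Since $\tilde B\ge A$ on $[u,w]$, we have $B<\tilde B$ somewhere in this interval, whereas $B\ge\tilde B$ at $u$ and at $w$. Also $B\ge A\ge\tilde A$ on $[u,w]$. So a proper subpath of $B$ lies between $\tilde A$ and $\tilde B$, has its endpoints on $\tilde B$, and leaves $\tilde B$. Lemma \ref{lem_lenschord} again gives $\sigma\le\tilde\tau$.

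We now drop the assumption $A\ne\tilde A$, and use the symmetry instead to assume that $\sigma=d^+(Z)$ for a proper subpath $Z$ of $B$. Take $Z$ as short as possible. By Lemmas \ref{lem_escape}(iii) and \ref{lem_shield}, it is $\sigma$-shielded from above. As a subpath of $B$, it is $\tau$-shielded from below.

We claim that $d^-(Z)\ge\sigma$. The subpath of $A$ with the same domain as $Z$ has $d^-\ge\sigma$. So, by the symmetric form of Lemma \ref{lem_block}, a tight falling escape from $Z$ of excess less than $\sigma$ would end between $A$ and $B$. This contradicts (a).

Hence $d(Z)=\sigma$. Moreover $\sigma\ge d(B)\ge\tau-\delta$. It follows that $\max(\sigma,\tau)$ is $\delta$-pinned.
\end{proof}

\begin{pro}\label{pro_lenses}
A $\delta$-separated set of numbers $\tau$ for which a $(\tau,\delta)$-lens exists has at most $3N^5$ elements.
\end{pro}
\begin{proof}
Choose a lens for each number. Let $\tau_1<\dots<\tau_m$ be the numbers whose lenses have a given pair of endpoints. By Lemma \ref{lem_between}, each of $[\tau_1,\tau_2],[\tau_3,\tau_4],\dots$ contains a $\delta$-pinned number, and these numbers are $\delta$-separated. Proposition \ref{pro_pinned} gives $m\le2N^3+1$.
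\end{proof}

\subsection{Gaps between depths}
The next statement is the main step. In its proof, an escape has to push two separate parts of another path over almost equally high obstacles. We show that it must come back almost to its initial energy in between.

\begin{pro}\label{pro_gap}
Let $P'$ and $P$ be distinct coterminal rising critical paths, of depths $\tau'\le\tau$. Put $\delta=\tau-\tau'$. Then $\delta>0$, and at least one of the following holds:
\begin{enumerate}
\item $\tau\le3\delta$;
\item $\tau$ is $\delta$-pinned;
\item there is a $(\tau+2\delta,5\delta)$-lens.
\end{enumerate}
\end{pro}
\begin{proof}
Let $[u,v]$ be the domain and write $e(R)=E(R)-E(P)$. Call a path $R$ coterminal with $P$ \emph{high} if $e(R)>\tau'$. Among the rising escapes from $P$ of excess $\tau$, choose one,
\[
P=X_0,\dots,X_r=Q,
\]
with the fewest high terms. By Lemmas \ref{lem_cut} and \ref{lem_escape} we may take it tight, and then $P\ll Q$. Choose also a tight rising escape of excess $\tau'$ from $P'$ to some $Q'\gg P'$.

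\smallskip
\emph{Step 1: the relative position of the paths.}
Both $P$ and $P'$ begin with a downward step. Suppose that $P$ goes above $P'$ where they first separate, and follow it between $P'$ and $Q'$. Whether it returns or exits, Lemma \ref{lem_chord} gives a proper subpath of $P$ of depth at most $\tau'\le\tau$. This is impossible, as $P$ is critical. So $P'$ goes above $P$. If $\tau=\tau'$, the same argument excludes this too. Hence $\delta>0$. Likewise $P'$ goes above $P$ when they are read from the right.

Follow $P'$ between $P$ and $Q$ from both ends. Suppose that it returns on one side. By Lemma \ref{lem_chord}(ii), $P'$ has a subpath $Z$ with $d^-(Z)\le\tau$; take a shortest one. By the symmetric forms of Lemmas \ref{lem_escape}(iii) and \ref{lem_shield}, it is $\tau$-shielded from below. As a subpath of $P'$, it is $\tau'$-shielded from above. Since $\tau'\le d(Z)\le\tau$, we obtain (ii).

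So assume that $P'$ exits on both sides, at positions $w\le w'$. Assume also that (i) fails, and put
\[
\theta=\tau-3\delta=\tau'-2\delta>0.
\]
We will prove (iii). The proper subpaths $L=P'|_{[u,w]}$ and $R=P'|_{[w',v]}$ lie between $P$ and $Q$ and have their endpoints on $Q$. Their depths exceed $\tau'$, because $P'$ is critical.

\smallskip
\emph{Step 2: a path of low energy that is hard to reach.}
Let $(L_j)$ and $(R_j)$ be the escapes of Lemma \ref{lem_chord}(i). Let $h$ be the last index with $E(L_h)-E(L)>\tau'$, and let $k$ be the last index with $E(R_k)-E(R)>\tau'$. Both exist and are less than $r$. By the left-right symmetry assume $h\le k$. By \eqref{eq_chord} and tightness, $X_k$ is high and
\[
e(X_k\wedge\hat R)<e(X_k)-\tau'\le\delta.
\]
Let $M$ be the minimizer of $[X_k\wedge\hat R,X_k]$. Then $e(M)<\delta$. Moreover $M$ agrees with $X_k$ on $[u,w']$, because $\hat R=Q$ there. We claim that
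\begin{equation}\label{eq_high}
\text{every motion from $P$ to $M$ inside $[P,M]$ has a high term.}
\end{equation}
Suppose that $(U_i)$ is such a motion without a high term. Then $(U_i\vee\hat L)|_{[u,w]}$ is a motion from $L$ to $L_k$. Its energy increments are $e(U_i)-e(U_i\wedge\hat L)$. They are at most $\tau'$, since $U_i\wedge\hat L\in[P,X_{r-1}]$. Continue with $L_{k+1},\dots,L_r$. As $k\ge h$, we obtain an escape from $L$ of excess at most $\tau'$. This contradiction proves \eqref{eq_high}.

\smallskip
\emph{Step 3: a second deep path.}
Starting at $M$, perform tight rising escapes of excess at most $\theta$ as long as possible. We end at a path $M'\ge M$ with $d^+(M')>\theta$. All terms on the way, including $M$, have $e<\delta+\theta<\tau'$.

Cut $X_0,\dots,X_k$ at $M$ and append these escapes. This gives a rising motion $(V_i)$ from $P$ to $M'$ with $e(V_i)\le\tau$. It has fewer high terms than $(X_j)$, because $X_k$ has been replaced by $M$. It follows that
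\begin{equation}\label{eq_nonneg}
e\ge0\quad\text{on }[P,M'].
\end{equation}
Otherwise, cutting $(V_i)$ at the minimizer of $[P,M']$ would give an escape contradicting the choice of $(X_j)$.

Call a path \emph{deep} if its depth exceeds $\theta$. To \emph{relax} a path is to perform tight rising or falling escapes of excess at most $\theta$ until it is deep. Relax $M$ to a path $M''$. Since $d^-(P)>\theta$ and $d^+(M')>\theta$, Lemma \ref{lem_block} shows that the whole motion stays in $[P,M']$.

We have $M''\ne P$. Otherwise the reversed motion $(U_i)$ would go from $P$ to $M$ with $e(U_i)<\delta+\theta$. Then \eqref{eq_mod} and \eqref{eq_nonneg} would give
\[
e(U_i\wedge M)=e(U_i)+e(M)-e(U_i\vee M)<2\delta+\theta=\tau',
\]
contradicting \eqref{eq_high}.

\smallskip
\emph{Step 4: the lens.}
Consider triples $(\hat A,\hat B,J)$ with the following properties. The paths $\hat A\le\hat B$ are distinct, belong to $[P,M']$, and have $e<\delta$. They differ only at interior positions of the interval $J$. Their restrictions $A=\hat A|_J$ and $B=\hat B|_J$ are deep. The triple $(P,M'',[u,v])$ is an example. Choose one with $J$ shortest. We show that $(A,B)$ is a $(\tau+2\delta,5\delta)$-lens.

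Condition (c) holds because $\theta=(\tau+2\delta)-5\delta$.

For (b), consider the rising motion $(V_i\vee\hat A)\wedge\hat B$ from $\hat A$ to $\hat B$. Using \eqref{eq_mod} and \eqref{eq_nonneg} twice, we get
\[
e\big((V_i\vee\hat A)\wedge\hat B\big)\le e(V_i)+e(\hat A)+e(\hat B)<\tau+2\delta .
\]
Since $e\ge0$ on $[\hat A,\hat B]$, its restriction to $J$ is as required.

For (a), let $J'$ be a proper subinterval of $J$. Suppose that some path between $A$ and $B$, coterminal with $B|_{J'}$, has lower energy than $B|_{J'}$. Relax it to a deep path $Y$. Since $A$ and $B$ are deep, $Y$ still lies between them, by Lemma \ref{lem_block}. Substituting $Y$ in $\hat B$ gives a path $\hat Y\in[\hat A,\hat B]$ with $e(\hat Y)<e(\hat B)$. The subpath $B|_{J'}$ is deep as well. So the triple $(\hat Y,\hat B,J')$ contradicts the choice of $J$. The same argument applies to $A|_{J'}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm_count} and \ref{thm_main}}\label{subs_proof}
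It remains to sum over the scales of the gaps, and to remove genericity.

\begin{proof}[Proof of Theorem \ref{thm_count}]
Fix two endpoints. By Proposition \ref{pro_gap}, the rising critical paths joining them have distinct depths $\tau_1<\dots<\tau_m$. These are integers in $[0,C]$. Put $\delta_i=\tau_i-\tau_{i-1}$ for $i\ge2$.

Let $\varepsilon\ge1$ be a power of two, and consider the indices $i$ with $\varepsilon/2<\delta_i\le\varepsilon$. The corresponding numbers $\tau_i$ are $(\varepsilon/2)$-separated. We sort them according to the three cases of Proposition \ref{pro_gap}, applied to $\tau_{i-1}$ and $\tau_i$.

In the first case $\tau_i\le3\varepsilon$, which happens at most $6$ times. In the second case $\tau_i$ is $\varepsilon$-pinned. Taking every second such number and using Proposition \ref{pro_pinned}, we see that this happens at most $2N^3$ times. In the third case there is a $(\tau_i+2\delta_i,5\varepsilon)$-lens. If we take every fourteenth such index, the numbers $\tau_i+2\delta_i$ are $5\varepsilon$-separated. By Proposition \ref{pro_lenses}, this case happens at most $42N^5$ times.

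At most $2+\log_2C$ values of $\varepsilon$ occur, so $m\le1+50N^5(2+\log_2C)$. There are at most $N^2$ pairs of endpoints, and falling critical paths are counted symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $m=n^2$, and let $c\in\mathbb Q^m$ be the vector of weights. We use the following case of a theorem of Frank and Tardos \cite{FT}. In strongly polynomial time one can find $\bar c\in\ZZ^m$, with entries of $O(m^3)$ bits, such that $b\cdot\bar c$ and $b\cdot c$ have the same sign for every $b\in\ZZ^m$ with $\|b\|_1\le m$.

Number the cells from $0$ to $m-1$ and put $c'_i=3^m\bar c_i+3^i$. A nontrivial combination of the numbers $3^i$ with coefficients in $\{0,\pm1,\pm2\}$ is nonzero and has absolute value less than $3^m$. So $c'$ is generic. Moreover, every strict inequality between the energies of coterminal paths for $c$ also holds for $c'$. Hence a motion of least height for $c'$ has least height for $c$.

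The weights $c'$ have a number of bits polynomial in $n$. By Theorems \ref{thm_count} and \ref{thm_algo}, an optimal motion for them is found in time polynomial in $n$. The last assertion follows from Lemma \ref{lem_mono}.
\end{proof}

\end{document}
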